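\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{\lambda}
\newcommand{\dt}{\delta}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ain}{A^{\rm in}}
\newcommand{\Aout}{A^{\rm out}}
\DeclareMathOperator{\tr}{tr}

\title[Convexity is necessary for the vanishing discount limit]{Convexity is necessary for the vanishing discount limit of Hamilton--Jacobi equations with degenerate viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

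\begin{document}

\begin{abstract}
We determine the Hamiltonians for which the viscosity solutions $u_\lb$ of
\[
H(x,d_xu,\lb u)+V(x)=\tr\big(A(x)D^2u\big)+c,\quad x\in\T^n,\quad n\ge2,
\]
converge as $\lb\to0_+$ for all smooth potentials $V$ and all smooth matrices $A\geq0$. In a class containing the discounted equations with standard growth, this happens if and only if $H(x,\cdot,0)$ is convex for every $x$. If convexity fails at a single point, we construct $V$ and an almost everywhere positive definite $A$ for which $u_\lb$ diverges, even modulo additive constants.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T^n:=\R^n/\Z^n$. We consider a {\it Hamiltonian} $H\in C^\infty(T^*\T^n\times\R,\R)$ with the following properties:
\begin{itemize}
\item[(H1)] There are $m>1$ and $K\geq1$ such that
\[
K^{-1}|p|^m-K\le H(x,p,0)\le K(|p|^m+1),\quad\forall (x,p)\in T^*\T^n;
\]
\item[(H2)] There are constants $0<\rho_*\le\rho^*$ such that $\rho_*\le\partial_uH\le\rho^*$;
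\item[(H3)] For each $R>0$ there is $K_R$ such that $|\partial_xH(x,p,u)|\le K_R(|p|^m+1)$ whenever $|u|\le R$.
\end{itemize}
Convexity is not assumed. A pair $(A,V)$ is called {\it admissible} if $A$ is a smooth field of nonnegative symmetric $n\times n$ matrices on $\T^n$ and $V\in C^\infty(\T^n,\R)$. For such a pair and $\lb\in(0,1]$, we study the viscosity solution $u_\lb$ of
\begin{equation}\label{eq:hj}\tag{HJ$^\lb$}
H(x,d_xu,\lb u)+V(x)=\tr\big(A(x)D^2u\big)+c,\quad x\in\T^n.
\end{equation}
Here $c$ is the {\it ergodic constant}, the only number for which the critical equation
\begin{equation}\label{eq:hj0}\tag{HJ$^0$}
H(x,d_xu,0)+V(x)=\tr\big(A(x)D^2u\big)+c,\quad x\in\T^n
\end{equation}
has a solution. The family $\{u_\lb\}$ is precompact, and its accumulation points as $\lb\to0_+$ solve \eqref{eq:hj0}. The {\it selection problem} asks whether there is only one of them.

The general convergence theorems for this problem assume that $H$ is convex in $p$. We prove that this assumption cannot be weakened for any Hamiltonian at all. To state an equivalence we use one more condition:
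\begin{itemize}
\item[(H4)] If $H(x,\cdot,0)$ is affine on a segment, then $\partial_uH(x,\cdot,0)$ is constant on that segment.
\end{itemize}
It holds for all discounted Hamiltonians $H_0(x,p)+u$, and more generally for all sums $H_0(x,p)+H_1(x,u)$. It also holds if $H(x,\cdot,0)$ is strictly convex, or real analytic.

\begin{thm}\label{thm:1}
Let $n\ge2$ and assume {\rm(H1)--(H4)}. The following are equivalent:
\begin{itemize}
\item[(i)] $H(x,\cdot,0)$ is convex for every $x\in\T^n$;
\item[(ii)] for every admissible pair, $u_\lb$ converges uniformly as $\lb\to0_+$;
\item[(iii)] for every admissible pair, $u_\lb-u_\lb(0)$ converges pointwise as $\lb\to0_+$.
\end{itemize}
\end{thm}

The new part is the necessity of (i). It does not use (H4), and we prove it in a more precise form.

\begin{thm}\label{thm:2}
Let $n\ge2$, assume {\rm(H1)--(H3)}, and suppose that $H(x_0,\cdot,0)$ is not convex for some $x_0\in\T^n$. Then for any $M>1$ and $\eps_0>0$ there are an admissible pair $(A,V)$ and a point $x_*\in\T^n$ such that:
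\begin{itemize}
\item[(1)] $A$ is positive definite except at $x_*$ and on three disjoint smooth closed hypersurfaces, where its rank is $n-1$;
\item[(2)] $c=0$, and \eqref{eq:hj0} has a smooth solution;
\item[(3)] $-1\le u_\lb(x_*)\le0$ for all $\lb\in(0,1]$, whereas
\[
\limsup_{\lb\to0_+}u_\lb(x)-\liminf_{\lb\to0_+}u_\lb(x)\ge M\quad\text{whenever }|x-x_*|\ge\eps_0.
\]
\end{itemize}
\end{thm}

By (3), with $\eps_0$ small, no choice of constants $k_\lb$ makes $u_\lb-k_\lb$ converge.

\subsection{Background and strategy}

The discounted approximation goes back to Lions, Papanicolaou and Varadhan \cite{LPV}. For convex first order equations, Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ} proved that the whole family converges. Mitake and Tran \cite{MT} added a degenerate viscosity $\alpha(x)\Delta u$. Ishii, Mitake and Tran \cite{IMT} treated Bellman equations, which include matrix diffusions. A nonlinear dependence on $\lb u$ was studied in \cite{WYZ,CFZZ} for $A=0$, and by Zhang \cite{Zh} for $A=\alpha(x)I$ and strictly convex $H$; see \cite{CZ} for a recent development. The paper \cite{Zh} is our starting point. The implication (i)$\Rightarrow$(ii) of Theorem \ref{thm:1} is due to \cite{IMT} for discounted Hamiltonians, and to \cite{Zh} under the hypotheses of that paper. We include a short proof in the generality needed here.

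Without convexity, the literature treats particular Hamiltonians. Gomes, Mitake and Tran \cite{GMT} obtained convergence in some nonconvex first order cases. Ziliotto \cite{Zi} designed a nonconvex first order Hamiltonian for which the limit does not exist. The divergence found in \cite{DNYZ} has another cause, the failure of monotonicity in $u$. These results leave open the possibility that selection holds for a natural larger class, such as quasiconvex Hamiltonians without degenerate levels, or small perturbations of convex ones. Theorem \ref{thm:2} excludes every such class once degenerate matrix diffusions are allowed. It applies even to Hamiltonians for which the inviscid limit exists for every potential (Remark \ref{rmk:main}). Related effects of viscosity are known in homogenization. It can destroy the quasiconvexity of the effective Hamiltonian (Kosygina and Yilmaz \cite{KY}), and it can destroy stochastic homogenization for a quasiconvex Hamiltonian (Jin \cite{Jin}).

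In the proof of Theorem \ref{thm:2} we prescribe a smooth function $w$ and choose $V$ so that $w$ solves \eqref{eq:hj0}. Near two hypersurfaces $\Gamma_1,\Gamma_2$ we use a strong diffusion which is tangent to the leaves of a foliation. This diffusion averages $H$ along each leaf, with a weight that we are free to choose. As a guide, in the variable $s$ that labels the leaves, $v=u_\lb-w$ behaves like a solution of
\[
\lb(v+w)+\beta(s)v'+q(s)(v')^2=0,\qquad \beta\geq 0,
\]
where $\beta$ vanishes on $\Gamma_1$ and $\Gamma_2$. We can always arrange $q>0$ on $\Gamma_1$. Any nonconvexity of $H$ allows us to arrange $q<0$ on $\Gamma_2$ as well. The limit of $v$ is then dictated by the hypersurface near which $\beta$ is flatter. Either one can be made the flatter by a $C^\infty$-small change of $\beta$, so Baire's theorem gives a $\beta$ for which there is no limit. Finally, we insert a small region, shielded by a degenerate sphere, in which $u_\lb$ is pinned. This rules out convergence modulo constants.

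Several ingredients have precedents. Competition between two slow transitions is the source of oscillation in the stochastic game of Vigeral \cite{Vi}, and the example of \cite{Zi} also comes from a game. The device of defining the potential from a prescribed solution, and a two-point condition like the one in Lemma \ref{lem:two}, are used in \cite{KY}. Our barriers are perturbed test functions in the sense of Evans \cite{E}.

\subsection{Organization of the article}

Section \ref{s2} contains the basic estimates and the convex case. In Section \ref{s3} we construct a family of admissible pairs indexed by $\beta$. In Section \ref{s4} we build sub- and supersolutions and prove both theorems. Two independent arguments are placed in the appendices.

\section{Viscosity solutions of \eqref{eq:hj}}\label{s2}

\begin{prop}[Bernstein's method]\label{prop:bern}
Assume {\rm(H1)--(H3)}, and let $(A,V)$ be admissible. For any constant $c$ and any $\lb\in(0,1]$, every bounded upper semicontinuous subsolution of \eqref{eq:hj} lies below every bounded lower semicontinuous supersolution. There is a unique solution $u_\lb$, and $|\lb u_\lb|+|d_xu_\lb|\le C$ with $C$ independent of $\lb$.
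\end{prop}

This is standard (cf.\ \cite{Bar,AT,Zh}). Appendix \ref{a1} gives a proof, to make clear that convexity plays no role. Applied to $H(x,p,0)+u$, the proposition yields the existence and uniqueness of the ergodic constant by the usual argument \cite{LPV}. From now on $c$ is this constant. If $w$ solves \eqref{eq:hj0}, then (H2) and comparison give
\begin{equation}\label{eq:bound}
w-\max w\le u_\lb\le w-\min w.
\end{equation}
Hence $\{u_\lb\}$ is precompact in $C(\T^n)$. By stability, its accumulation points as $\lb\to0_+$ solve \eqref{eq:hj0}.

\begin{prop}\label{prop:convex}
Assume {\rm(H1)--(H4)}, and let $H(x,\cdot,0)$ be convex for every $x$. Then $u_\lb$ converges uniformly for every admissible pair.
\end{prop}

\begin{proof}
We absorb $V-c$ into $H$. Let $L$ be a common Lipschitz constant of the $u_\lb$, and let $u$ be an accumulation point. We show that for every $\eps\in(0,1/2]$ we have $u_\lb\ge u-C\eps$ for all small $\lb$, where $C$ does not depend on $\eps$. Then every other accumulation point is $\ge u$, and the proposition follows by symmetry.

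Write $H_0=H(\cdot,\cdot,0)$, $\rho=\partial_uH(\cdot,\cdot,0)$ and
\[
\Lambda(x,p,p'):=H_0(x,p)+H_0(x,p')-2H_0\big(x,\tfrac{p+p'}2\big)\ge0.
\]
If $\Lambda(x,p,p')=0$, then $\rho(x,p)=\rho(x,p')$ by (H4). By compactness there is $C_\eps$ such that
\begin{equation}\label{eq:rho}
|\rho(x,p)-\rho(x,p')|\le\eps+C_\eps\Lambda(x,p,p')\quad\text{for }|p|,|p'|\le L.
\end{equation}
Take $\mu\le\eps$ with $|u_\mu-u|\le\eps$; such $\mu$ can be chosen arbitrarily small. For $\lb\le\eps\mu$ put $t=\lb/\mu$ and $v=(1-t)u+tu_\mu$.

Suppose that $\phi$ is smooth and $v-\phi$ has a strict local maximum at $\hat x$. Apply \cite[Theorem 3.2]{CIL} at a local maximum of
\[
(1-t)u(x)-\phi(x)+tu_\mu(y)-\frac{|x-y|^2}{2\alpha},
\]
and add the two subsolution inequalities. Since $A^{1/2}$ is Lipschitz \cite[Theorem 5.2.3]{SV} and $|x-y|\le L\alpha$, the second order error is $O(|x-y|^2/\alpha)=O(\alpha)$. As $\alpha\to0$ we obtain $|p|,|p'|\le L$ such that $p_t:=(1-t)p+tp'=d_x\phi(\hat x)$ and, at $\hat x$,
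\[
(1-t)H_0(\hat x,p)+tH(\hat x,p',\mu u_\mu)\le\tr(AD^2\phi).
\]
The function $t\mapsto(1-t)H_0(\hat x,p)+tH_0(\hat x,p')-H_0(\hat x,p_t)$ is concave and vanishes at $0$. So it is at least $t\Lambda$ for $t\le1/2$, where $\Lambda=\Lambda(\hat x,p,p')$. For $k\ge0$, Taylor's formula in $u$, (H2) and \eqref{eq:rho} now give
\begin{align*}
H(\hat x,p_t,\lb(v-k))-\tr(AD^2\phi)
&\le-t\Lambda+\lb\big(\rho(\hat x,p_t)v-\rho(\hat x,p')u_\mu+C\mu-\rho_*k\big)\\
&\le-t\Lambda+\lb\big(C_1\eps+C_1C_\eps\Lambda-\rho_*k\big).
\end{align*}
Here $C_1$ is independent of $\eps,\mu,\lb$. Choose $\mu$ with $C_1C_\eps\mu\le1$, and $k=C_1\eps/\rho_*$. Then $v-k$ is a subsolution of \eqref{eq:hj}, and so $u_\lb\ge v-k\ge u-\eps-k$.
\end{proof}

\section{A family of critical equations with a common smooth solution}\label{s3}

In this section and the next, $H,M,\eps_0$ are as in Theorem \ref{thm:2}. There are $p_0$ and $\xi$ with $\partial^2_{pp}H(x_0,p_0,0)[\xi,\xi]<0$. Since this condition is open and homogeneous in $\xi$, we may take $\xi$ to be a primitive integer vector. The change of variables $x\mapsto U(x-x_0)$, where $U\in GL(n,\Z)$ has first row $\xi$, preserves the form of the equation and (H1)--(H3). After decreasing $\eps_0$, we may therefore assume
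\begin{equation}\label{eq:nc}
x_0=0,\qquad\partial^2_{p_1p_1}H(0,p_0,0)<0.
\end{equation}
Write $x=(x_1,y)\in\T\times\T^{n-1}$, and set
\[
s_1=\tfrac12,\qquad s_2=0,\qquad\Sigma_i(r)=\{x:|x_1-s_i|\le r\}.
\]
Let $B$ be the open ball with center $\bar x=(\frac14,0)$ and radius $R<\min\{\frac18,\frac{\eps_0}2\}$. Its closure does not meet the strips $\Sigma_i(\frac18)$.

To a smooth function $w$ we associate
\[
b=(b_1,b'):=\partial_pH(x,d_xw,0),\qquad\cQ[\xi]:=\tfrac12\partial^2_{pp}H(x,d_xw,0)[\xi,\xi],
\]
and, for a matrix field $A$, the linearized operator
\[
\cL_A\varphi:=\langle b,d_x\varphi\rangle-\tr(AD^2\varphi).
\]
Note that $\cL_A\varphi$ is affine in $A$. We also put
\[
\bar b_i(y):=b_1(s_i,y),\qquad Q_i(y):=\cQ[e_1](s_i,y).
\]

\subsection{Averaging along two hypersurfaces}

\begin{lem}\label{lem:two}
Let $G\in C^2(\R)$ have polynomial growth and satisfy $G(t)\to+\infty$ as $|t|\to\infty$. For points $t_\pm$ with $G'(t_-)<0<G'(t_+)$, put
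\[
J:=\frac{G''(t_-)}{|G'(t_-)|}+\frac{G''(t_+)}{|G'(t_+)|}.
\]
There is a pair with $J>0$. If $G$ is not convex, there is also a pair with $J<0$.
\end{lem}

\begin{proof}
Take $a_-<a_+$ with $G'(a_-)<0<G'(a_+)$. Between the last zero of $G'$ in $[a_-,a_+]$ and $a_+$, the mean value theorem gives $t_+$ with $G'(t_+)>0$ and $G''(t_+)>0$. Between $a_-$ and the first zero it gives $t_-$ with $G'(t_-)<0<G''(t_-)$. For this pair $J>0$.

If $G$ is not convex, there is $t_-$ with $G''(t_-)<0$ and $G'(t_-)\ne0$. Replacing $G(t)$ by $G(-t)$ if necessary, we assume $G'(t_-)<0$. Let $k=-G''(t_-)/|G'(t_-)|>0$. If no $t_+$ gives $J<0$, then $G''\ge kG'$ wherever $G'>0$. Starting at a point where $G'>0$, we find that $G'$ stays positive and grows exponentially. This contradicts the growth of $G$.
\end{proof}

\begin{lem}\label{lem:weights}
There are $w\in C^\infty(\T^n)$ and positive functions $\theta_1,\theta_2\in C^\infty(\T^{n-1})$ such that
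\begin{equation}\label{eq:wsign}
w<0\ \text{ on }\Sigma_1(\tfrac18),\qquad w>M\ \text{ on }\Sigma_2(\tfrac18),
\end{equation}
and
\[
\bar b_i\not\equiv0,\qquad\int\theta_i\bar b_i\,dy=0,\qquad q_1>0>q_2,\quad\text{where }\ q_i:=\frac{\int\theta_iQ_i\,dy}{\int\theta_i\,dy}.
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:two} to $G_i(t)=H((s_i,0),p_0+te_1,0)$. By \eqref{eq:nc}, $G_2$ is not convex. We get covectors $p_i^\pm=p_0+t_i^\pm e_1$ for which $J>0$ if $i=1$, and $J<0$ if $i=2$. All the inequalities involved are strict. They persist if the base point $(s_i,0)$ of $p_i^\pm$ is moved to a nearby point $(s_i,y_i^\pm)$, and we choose $y_i^+\ne y_i^-$.

Start with a function that satisfies \eqref{eq:wsign} and is constant on each strip. Adding four uniformly small bumps, we obtain $w$ with \eqref{eq:wsign} and $d_xw(s_i,y_i^\pm)=p_i^\pm$. Then $\pm\bar b_i(y_i^\pm)>0$, and
\begin{equation}\label{eq:sum}
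\sum_\pm\frac{Q_i(y_i^\pm)}{|\bar b_i(y_i^\pm)|}\quad\text{is positive for }i=1\text{ and negative for }i=2.
\end{equation}
Let $\theta_i^\pm$ be smooth positive probability densities weakly close to the Dirac masses at $y_i^\pm$, and set
\[
\theta_i:=\sum_\pm\frac{\theta_i^\pm}{|\int\theta_i^\pm\bar b_i\,dy|}.
\]
Then $\int\theta_i\bar b_i\,dy=1-1=0$, and $\int\theta_iQ_i\,dy$ is close to the sum in \eqref{eq:sum}.
\end{proof}

The function $w$ will be modified later, but only inside $B$. The next lemma, proved in Appendix \ref{a2}, produces the leaves. Its parameter $t$ will be the drift across a leaf, and $1/\dt$ will be the strength of the diffusion along it.

\begin{lem}\label{lem:leaves}
There are $r_0\in(0,\frac1{16})$ and smooth functions $\gamma_i(s,t,\dt,y)$ and $\kappa_i(s,t,\dt)$, defined for $y\in\T^{n-1}$ and $(s,t,\dt)$ in a neighborhood of $\{|s-s_i|,|t|,|\dt|\le r_0\}$, such that
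\[
|\gamma_i|\le\tfrac1{16},\qquad\gamma_i(s,t,0,y)=0,\qquad\kappa_i(s_i,0,0)=0,
\]
and such that $X=s+\gamma_i$ solves
\begin{equation}\label{eq:leaf}
\Delta_yX=\dt\,\theta_ie^{\kappa_i\bar b_i}\big(t-b_1(X,y)+\langle b'(X,y),d_yX\rangle\big).
\end{equation}
\end{lem}

\subsection{The diffusion away from the hypersurfaces}

Set $r=r_0/6$ and
\[
\Omega:=\{x:|x_1-s_i|\ge r\text{ for }i=1,2\}.
\]
Fix a positive $h\in C^\infty(\T)$ with $h'(s)<0$ whenever $|s-s_1|,|s-s_2|\ge r$. Let $F:\R\to\R$ be a primitive of $h$. The function $F(x_1)$ is multivalued on $\T^n$, but only its derivatives will be used.

\begin{lem}\label{lem:out}
There are a point $x_*\in B$, a sphere $\Gamma_*\subset B$ centered at $x_*$, smooth functions $f,g$ vanishing outside $B$, a smooth matrix field $\Aout\ge0$ on $\T^n$, and a modification of $w$ inside $B$, with the following properties.
\begin{itemize}
\item[(a)] We have $w(x_*)>M$, $w(x_*)\ge\max w-1$ and $w(x_*)+f(x_*)<0$. The covector $d_xw(x_*)$ minimizes $H(x_*,\cdot,0)$.
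\item[(b)] The matrix $\Aout$ is $O(|x-x_*|^2)$. It has rank $n-1$ on $\Gamma_*$ and is positive definite outside $\Gamma_*\cup\{x_*\}$.
\item[(c)] The function $\Psi:=F(x_1)+g$ satisfies $d_x\Psi(x_*)=0$ and $\cL_{\Aout}\Psi>0$ on $\Omega\setminus\{x_*\}$.
\item[(d)] If $x\in B$ and $|q|\le|x-x_*|$, then
\[
H(x,d_xw+q+d_xf,0)-H(x,d_xw+q,0)\le\tr(\Aout D^2f).
\]
\end{itemize}
\end{lem}

\begin{proof}
Fix $\vartheta\in C^\infty([0,\infty))$ such that $\vartheta(0)=1$, $\vartheta'<0$ on $[0,1)$, $\vartheta=0$ on $[1,\infty)$, and $\vartheta$ is affine on $[0,\frac14]$.

\underline{Step 1}. Let $g=k\,\vartheta(|x-\bar x|^2/R^2)$ with $k>0$. We claim that $D^2\Psi$ has a negative eigenvalue at every point of $\Omega$. Outside $B$ we have $D^2\Psi[e_1,e_1]=h'<0$. Inside $B$, take a nonzero vector $\tau\perp x-\bar x$, which exists because $n\ge2$. Then $D^2g[\tau,\tau]<0$, while the Hessian of $F(x_1)$ is nonpositive. This proves the claim.

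So at each point of $\Omega$ there is a positive definite matrix whose product with $D^2\Psi$ has negative trace. A partition of unity gives a smooth positive definite field $S$ on $\T^n$ with
\[
\tr(SD^2\Psi)<0\quad\text{on }\Omega.
\]
On $B(\bar x,R/2)$ the Hessian of $\Psi$ is negative definite. If $k$ is fixed large enough, $\Psi$ has a maximum point $x_*$ in this open ball. Choose $r_*>0$ such that the closure of $B(x_*,2r_*)$ lies in $B(\bar x,R/2)$. Put $z=x-x_*$ and $\Gamma_*=\{|z|=r_*\}$.

\underline{Step 2}. Modify $w$ inside $B$ so that near $x_*$ it equals its maximum value, which exceeds $M$. Let $p_*$ minimize $H(x_*,\cdot,0)$. Add to $w$ the function $\langle p_*,z\rangle$ multiplied by a cutoff equal to $1$ near $x_*$, with support so small that the product is at most $1$ in absolute value. Define
\[
f:=-(w(x_*)+1)\,\vartheta(|z|^2/r_*^2).
\]
Then (a) holds, and in particular $b(x_*)=0$. The function $\nu:=|z|\,|d_xf|$ is a constant multiple of $|z|^2\vartheta'(|z|^2/r_*^2)$. It is therefore smooth, and it is positive exactly for $0<|z|<r_*$.

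\underline{Step 3}. Let $\eta_*$ be a smooth function with values in $[0,1]$, supported in $B(x_*,2r_*)$, and equal to $1$ exactly on $\{|z|\le r_*\}$. For $N\ge1$ set
\[
\Aout:=N\big(\eta_*T+(1-\eta_*)S\big)+\nu I,\qquad T:=|z|^2I-z\otimes z.
\]
Property (b) is clear. Since $\Psi$ is uniformly concave on $B(x_*,2r_*)$, there is $c_0>0$, independent of $N$, such that
\[
-\tr(\Aout D^2\Psi)\ge c_0N|x-x_*|^2\quad\text{on }\Omega.
\]
Both $b$ and $d_x\Psi$ vanish at $x_*$, so $|\langle b,d_x\Psi\rangle|\le C|x-x_*|^2$. Thus (c) holds for large $N$.

In (d), both sides vanish for $|z|\ge r_*$. Let $|z|<r_*$. As $f$ is radial and nondecreasing in $|z|$, we have $\tr(TD^2f)=(n-1)\nu$. So the right side of (d) equals $(N(n-1)+\Delta f)\nu$. On the segment from $d_xw+q$ to $d_xw+q+d_xf$ we have $|\partial_pH(x,\cdot,0)|\le C|z|$, because $b(x_*)=0$ and $|q|+|d_xf|\le C|z|$. So the left side is at most $C\nu$, with $C$ independent of $N$. Thus (d) also holds for large $N$.
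\end{proof}

From now on $w$ is fixed.

\subsection{The family of admissible pairs}

Let $\beta_0:=\min\{r_0,(16\max|h'/h|)^{-1}\}$ and
\[
\cB:=\big\{\beta\in C^\infty(\T):\ \beta\ge0,\ \|\beta\|_{C^2}\le\beta_0,\ \beta\text{ vanishes to infinite order at }s_1,s_2\big\}.
\]
With the $C^\infty$ topology, $\cB$ is a complete metric space. Choose cutoffs $\tilde\eta_i\in C^\infty(\T)$ which equal $1$ for $|s-s_i|\le4r$ and are supported in $\{|s-s_i|<5r\}$. For $\beta\in\cB$ and $0<\dt\le r_0$ define
\[
X_\beta(s,y):=s+\sum_{i=1}^2\tilde\eta_i(s)\,\gamma_i(s,\beta(s),\dt,y).
\]
Since $\gamma_i$ is smooth and vanishes at $\dt=0$, we have $\|X_\beta-s\|_{C^2}\le C\dt$, uniformly in $\beta$. Hence, for small $\dt$, the map $(s,y)\mapsto(X_\beta(s,y),y)$ is a diffeomorphism of $\T^n$. Write its inverse as $x\mapsto(\psi_\beta(x),y)$. Then
\begin{equation}\label{eq:psi}
\|\psi_\beta-x_1\|_{C^2}\le C\dt,\qquad\psi_\beta=x_1\ \text{ outside }\Sigma_1(5r)\cup\Sigma_2(5r).
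\end{equation}
We often write $\psi$ for $\psi_\beta$. The hypersurfaces $\Gamma_i:=\{\psi=s_i\}$ do not depend on $\beta$.

The vectors $\tau_l:=(\partial_{y_l}X_\beta(\psi,y),e_l)$, $1\le l\le n-1$, span the tangent spaces of the level sets of $\psi$. On $\Sigma_i(3r)$ we define
\[
\Ain_\beta:=a\sum_{l=1}^{n-1}\tau_l\otimes\tau_l+\beta(\psi)^2I,\qquad
\frac1a:=\dt\,\theta_i(y)\,e^{\kappa_i(\psi,\beta(\psi),\dt)\,\bar b_i(y)}.
\]
Let $\eta_i=\eta_i(x_1)$ be smooth, with values in $[0,1]$, equal to $1$ on $\Sigma_i(2r)$ and supported in the interior of $\Sigma_i(3r)$. With $\eta=\eta_1+\eta_2$, we set
\begin{equation}\label{eq:AV}
A_\beta:=\eta\Ain_\beta+(1-\eta)\Aout,\qquad V_\beta:=\tr(A_\beta D^2w)-H(x,d_xw,0).
\end{equation}
The pair $(A_\beta,V_\beta)$ is admissible, and $w$ solves the corresponding equation \eqref{eq:hj0} with $c=0$. The map $\beta\mapsto(A_\beta,V_\beta)$ is continuous from $\cB$ to the uniform topology. We write $\cL_\beta$ for $\cL_{A_\beta}$.

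\begin{lem}\label{lem:family}
If $\dt>0$ is small enough, then the following hold for all $\beta\in\cB$.
\begin{itemize}
\item[(a)] $|\psi-x_1|<r/2$, $\ \partial_{x_1}\psi\ge\frac34$, $\ |d_x\psi|^2\le2$ and $|\Delta\psi|\le1$.
\item[(b)] $\cL_{\Aout}(F(\psi)+g)>0$ on $\Omega\setminus\{x_*\}$.
\item[(c)] For every $\Phi\in C^2(\T)$ we have, on $\Sigma_i(3r)$,
\[
\cL_{\Ain_\beta}\Phi(\psi)=\beta\,\Phi'\,(\partial_{x_1}\psi-\beta\Delta\psi)-\beta^2\,\Phi''\,|d_x\psi|^2,
\]
where $\beta,\Phi',\Phi''$ are evaluated at $\psi$.
\item[(d)] There are $\chi_i\in C^\infty(\T^n)$, supported in $\Sigma_i(3r)$, such that
\[
\cL_\beta\chi_1+\cQ[d_x\psi]>\frac{q_1}2\ \text{ on }\Gamma_1,\qquad\cL_\beta\chi_2+\cQ[d_x\psi]<\frac{q_2}2\ \text{ on }\Gamma_2.
\]
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from \eqref{eq:psi}. So does (b): the function $F(\psi)+g$ differs from $\Psi$ only on the strips $\Sigma_i(5r)$, and there it is $O(\dt)$-close to $\Psi$ in $C^2$. The intersection of these strips with $\Omega$ is a compact set on which $\cL_{\Aout}\Psi>0$.

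For (c), differentiate the identity $\psi(X_\beta(s,y),y)=s$ once and twice in $y_l$:
\[
\langle d_x\psi,\tau_l\rangle=0,\qquad D^2\psi[\tau_l,\tau_l]=-\partial_{x_1}\psi\;\partial^2_{y_ly_l}X_\beta.
\]
On $\Sigma_i(3r)$ we have $|\psi-s_i|<4r$, so \eqref{eq:leaf} applies with $t=\beta(\psi)$. It gives
\[
\langle b,d_x\psi\rangle-a\sum_lD^2\psi[\tau_l,\tau_l]=\partial_{x_1}\psi\,\big(b_1-\langle b',d_yX_\beta\rangle+a\Delta_yX_\beta\big)=\beta(\psi)\,\partial_{x_1}\psi.
\]
Moreover $\langle\Ain_\beta d_x\psi,d_x\psi\rangle=\beta(\psi)^2|d_x\psi|^2$. The chain rule now yields (c).

For (d), note that $\theta_i(Q_i-q_i)$ has mean zero. So we can solve $\Delta_y\hat\chi_i=\theta_i(Q_i-q_i)$ on $\T^{n-1}$. Let $\chi_i=\dt\,\eta_i(x_1)\hat\chi_i(y)$. Near $\Gamma_i$ this function depends only on $y$. On $\Gamma_i$ we have $A_\beta=a\sum_l\tau_l\otimes\tau_l$ and $\kappa_i=\kappa_i(s_i,0,\dt)=O(\dt)$. Therefore, on $\Gamma_i$,
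\[
\cL_\beta\chi_i=-e^{-\kappa_i\bar b_i}(Q_i-q_i)+O(\dt)=q_i-Q_i+O(\dt).
\]
By \eqref{eq:psi}, $\cQ[d_x\psi]=Q_i+O(\dt)$ there. The sum is $q_i+O(\dt)$, uniformly in $\beta$.
\end{proof}

We fix such a $\dt$ for the rest of the paper.

\section{Oscillation of the viscosity solution of \eqref{eq:hj}}\label{s4}

In this section \eqref{eq:hj} is taken with the data \eqref{eq:AV} and $c=0$. For $\{i,j\}=\{1,2\}$, let $\cD_i$ be the set of $\beta\in\cB$ whose zero set is exactly
\[
I_\beta\cup\{s_j\},\qquad I_\beta=[s_i-\ell,s_i+\ell],\quad\text{for some }\ell\in(0,r).
\]

\begin{lem}\label{lem:dense}
Both $\cD_1$ and $\cD_2$ are dense in $\cB$.
\end{lem}

\begin{proof}
Multiplying by a constant slightly less than $1$, it suffices to approximate $\beta\in\cB$ with $\|\beta\|_{C^2}<\beta_0$. Let $\zeta$ be a cutoff with values in $[0,1]$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. Since $\beta$ vanishes to infinite order at $s_i$, the functions
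\[
\beta(s)\big(1-\zeta((s-s_i)/\ell)\big)
\]
converge to $\beta$ in $C^\infty$ as $\ell\to0$. Fix a small $\ell$. Then add a small positive multiple of a smooth nonnegative function whose zero set is $[s_i-\ell,s_i+\ell]\cup\{s_j\}$ and which vanishes to infinite order at $s_j$.
\end{proof}

For $\beta\in\cD_i$ define the compact set
\[
Z_\beta:=\{\psi\in I_\beta\}\cup\Gamma_j\cup\{x_*\}.
\]
Its first part lies in $\Sigma_i(2r)$ and its second part in $\Sigma_j(2r)$.

\begin{lem}\label{lem:lyap}
Let $\beta\in\cD_i$ and $k\ge1$. There is $\varphi\in C^\infty(\T^n)$ such that $\cL_\beta\varphi\ge0$ on $\T^n$, $\cL_\beta\varphi>0$ outside $Z_\beta$, and
\[
|d_x\varphi|\le\frac1k\ \text{ on }\{\psi\in I_\beta\},\qquad d_x\varphi=k\,d_x\psi\ \text{ on }\Gamma_j,\qquad d_x\varphi(x_*)=0.
\]
\end{lem}

\begin{proof}
Fix $\zeta\in C_c^\infty((-1,1))$ with $0\le\zeta\le1$ and $\zeta(0)=1$. For $\eps>0$ and $\ell'\in(0,r)$, define $\Lambda$ by $\eps h(s_j)e^\Lambda=k$, and let
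\[
\Phi'(s):=\eps h(s)\exp\Big(\Lambda\zeta\Big(\frac{s-s_j}{\ell'}\Big)\Big)-C_0\,\zeta\Big(\frac{s-s_i}{\ell}\Big).
\]
The constant $C_0>0$ is chosen so that $\Phi'$ has mean zero. Thus $\Phi'$ has a primitive $\Phi\in C^\infty(\T)$.

We choose first $\eps$ and then $\ell'$. Given $\eps$, for all small $\ell'$ the first term has integral at most $2\eps\int h$, so $C_0\le2\eps\int h/(\ell\int\zeta)$. Hence we can fix $\eps$ so that $|\Phi'|\le1/(2k)$ on $I_\beta$ for all small $\ell'$. On $\{\beta>0\}$ the second term vanishes. There $\Phi'>0$ and
\[
\beta\,\frac{\Phi''}{\Phi'}\le\beta_0\max\Big|\frac{h'}h\Big|+\frac{|\Lambda|\max|\zeta'|}{\ell'}\max_{|s-s_j|\le\ell'}\beta(s).
\]
The first summand is at most $\frac1{16}$. The second tends to $0$ with $\ell'$, because $\beta(s)=O(|s-s_j|^2)$. So we can fix $\ell'$ such that
\begin{equation}\label{eq:Phi}
\Phi'>0\quad\text{and}\quad\beta\Phi''\le\Phi'/8\quad\text{on }\{\beta>0\}.
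\end{equation}

Set $\varphi:=\Phi(\psi)+\eps g$. On the support of $\eta$ we have $g=0$. By Lemma \ref{lem:family}(a),(c), by \eqref{eq:Phi} and since $\beta\le\frac14$,
\[
\cL_{\Ain_\beta}\varphi\ge\beta\Phi'\Big(\frac34-\frac14-\frac14\Big)>0\quad\text{where }\beta(\psi)>0,
\]
while $\cL_{\Ain_\beta}\varphi=0$ where $\beta(\psi)=0$. The open set $\{\eta<1\}$ is contained in $\Omega$, and on it $|\psi-s_1|,|\psi-s_2|>r$. So there $d_x\varphi=\eps\,d_x(F(\psi)+g)$. By Lemma \ref{lem:family}(b), $\cL_{\Aout}\varphi>0$ on $\{\eta<1\}\setminus\{x_*\}$. At $x_*$ both $d_x\varphi$ and $\cL_{\Aout}\varphi$ vanish. Since
\[
\cL_\beta\varphi=\eta\,\cL_{\Ain_\beta}\varphi+(1-\eta)\,\cL_{\Aout}\varphi,
\]
the assertions on $\cL_\beta\varphi$ follow. The remaining ones follow from $|\Phi'|\le1/(2k)$ on $I_\beta$ and $\Phi'(s_j)=k$.
\end{proof}

For $v\in C^2(\T^n)$ and $\lb\ge0$, write
\[
E^\lb_\beta[v]:=H(x,d_xv,\lb v)+V_\beta-\tr(A_\beta D^2v).
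\]
Let $\omega_+(t)=\max\{\rho_*t,\rho^*t\}$ and $\omega_-(t)=\min\{\rho_*t,\rho^*t\}$. By (H2),
\begin{equation}\label{eq:omega}
\lb\,\omega_-(v)\le E^\lb_\beta[v]-E^0_\beta[v]\le\lb\,\omega_+(v).
\end{equation}
Since $E^0_\beta[w]=0$, Taylor's formula gives, for fixed smooth $\varphi$ and $\chi$,
\begin{equation}\label{eq:taylor}
E^0_\beta\big[w\pm\sqrt\lb\,\varphi+\lb\chi\big]=\pm\sqrt\lb\,\cL_\beta\varphi+\lb\big(\cL_\beta\chi+\cQ[d_x\varphi]\big)+O(\lb^{3/2}).
\end{equation}

\begin{lem}[lower estimate]\label{lem:low}
Let $\beta\in\cD_1$. For all small $\lb>0$ there is $v_\lb\in C^\infty(\T^n)$ with $E^\lb_\beta[v_\lb]<0$ on $\T^n$, and $v_\lb\to w+f$ uniformly as $\lb\to0_+$.
\end{lem}

\begin{proof}
Take $\varphi$ from Lemma \ref{lem:lyap}, with $k$ to be chosen, and put
\[
v_\lb:=w+f-\sqrt\lb\,\varphi+\lb k^2\chi_2.
\]
In $B$ we have $\chi_2=0$ and $A_\beta=\Aout$. Also $\sqrt\lb\,|d_x\varphi|\le|x-x_*|$ for small $\lb$, because $d_x\varphi(x_*)=0$. So Lemma \ref{lem:out}(d) gives $E^0_\beta[v_\lb]\le E^0_\beta[v_\lb-f]$ in $B$. Outside $B$ the two sides are equal. By \eqref{eq:omega} and \eqref{eq:taylor},
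\begin{equation}\label{eq:sub}
E^\lb_\beta[v_\lb]\le-\sqrt\lb\,\cL_\beta\varphi+\lb\Theta+O(\lb^{3/2}),
\end{equation}
where
\[
\Theta:=\omega_+(w+f)+k^2\cL_\beta\chi_2+\cQ[d_x\varphi].
\]
We check that $\Theta<0$ on the three parts of $Z_\beta$ if $k$ is large.
\begin{itemize}
\item On $\{\psi\in I_\beta\}\subset\Sigma_1(2r)$ we have $\Theta=\omega_+(w)+O(k^{-2})$, and $w<0$ by \eqref{eq:wsign}.
\item On $\Gamma_2$, Lemma \ref{lem:family}(d) gives $\Theta\le\rho^*\max|w|+k^2q_2/2$, and $q_2<0$.
\item At $x_*$ we have $\Theta=\omega_+(w(x_*)+f(x_*))<0$ by Lemma \ref{lem:out}(a).
\end{itemize}
Fix such a $k$. Then $\Theta$ is bounded above by a negative constant on an open neighborhood of $Z_\beta$, where also $\cL_\beta\varphi\ge0$. On the compact complement of this neighborhood, $\cL_\beta\varphi$ is bounded below by a positive constant. In both regions the right side of \eqref{eq:sub} is negative for small $\lb$.
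\end{proof}

\begin{lem}[upper estimate]\label{lem:up}
Let $\beta\in\cD_2$. For all small $\lb>0$ there is $v_\lb\in C^\infty(\T^n)$ with $E^\lb_\beta[v_\lb]>0$ on $\T^n$, and $v_\lb\to w-M$ uniformly as $\lb\to0_+$.
\end{lem}

\begin{proof}
Take $\varphi$ from Lemma \ref{lem:lyap} and put
\[
v_\lb:=w-M+\sqrt\lb\,\varphi+\lb k^2\chi_1.
\]
By \eqref{eq:omega} and \eqref{eq:taylor},
\[
E^\lb_\beta[v_\lb]\ge\sqrt\lb\,\cL_\beta\varphi+\lb\Theta+O(\lb^{3/2}),\qquad\Theta:=\omega_-(w-M)+k^2\cL_\beta\chi_1+\cQ[d_x\varphi].
\]
On $\{\psi\in I_\beta\}\subset\Sigma_2(2r)$ we have $\Theta=\omega_-(w-M)+O(k^{-2})$, and $w>M$. On $\Gamma_1$ we have $\Theta\ge-\rho^*\max|w-M|+k^2q_1/2$, and $q_1>0$. At $x_*$ we have $\Theta=\omega_-(w(x_*)-M)>0$. So $\Theta>0$ on $Z_\beta$ for large $k$, and we conclude as in Lemma \ref{lem:low}.
\end{proof}

\begin{lem}\label{lem:pin}
For all $\beta\in\cB$ and $\lb\in(0,1]$ we have $-1\le u_\lb(x_*)\le0$.
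\end{lem}

\begin{proof}
The lower bound follows from \eqref{eq:bound} and Lemma \ref{lem:out}(a). For the upper bound, let $x_\alpha$ maximize $u_\lb(x)-|x-x_*|^2/\alpha$. Since $u_\lb$ is Lipschitz, $|x_\alpha-x_*|\le C\alpha$. So the gradient of the test function at $x_\alpha$ stays bounded, and $\tr A_\beta(x_\alpha)/\alpha\to0$ as $\alpha\to0$ by Lemma \ref{lem:out}(b). In the limit, the subsolution inequality gives a covector $p$ with
\[
H(x_*,p,\lb u_\lb(x_*))\le-V_\beta(x_*)=H(x_*,d_xw(x_*),0)\le H(x_*,p,0).
\]
By (H2), $u_\lb(x_*)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
For each integer $k\ge1$ we define three subsets of $\cB$:
\begin{itemize}
\item $\cO_k^-$ consists of those $\beta$ for which there are $\lb\in(0,1/k)$ and $v\in C^\infty(\T^n)$ with $E^\lb_\beta[v]<0$ and $v>w+f-1/k$ on $\T^n$;
\item $\cO_k^+$ consists of those $\beta$ for which there are $\lb\in(0,1/k)$ and $v\in C^\infty(\T^n)$ with $E^\lb_\beta[v]>0$ and $v<w-M+1/k$ on $\T^n$;
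\item $\cO_k^0$ consists of those $\beta$ with $\beta(s)>0$ whenever $|s-s_1|,|s-s_2|\ge1/k$.
\end{itemize}
For fixed $\lb$ and $v$, the function $E^\lb_\beta[v]\in C(\T^n)$ depends continuously on $\beta$. Hence $\cO_k^\pm$ are open. By Lemmas \ref{lem:low} and \ref{lem:up} they contain $\cD_2$ and $\cD_1$ respectively, so they are dense by Lemma \ref{lem:dense}. The set $\cO^0_k$ is open. It is dense because $\cB$ is convex and contains a function that vanishes only at $s_1$ and $s_2$.

By Baire's theorem some $\beta$ belongs to all these sets. Let $(A,V)=(A_\beta,V_\beta)$. Assertion (2) holds by \eqref{eq:AV}. As $\beta$ vanishes only at $s_1$ and $s_2$, the matrix $\Ain_\beta$ is positive definite outside $\Gamma_1\cup\Gamma_2$, and it has rank $n-1$ there. Together with Lemma \ref{lem:out}(b), this gives (1), with the hypersurfaces $\Gamma_1,\Gamma_2,\Gamma_*$.

By comparison, there are $\lb_k,\lb_k'\in(0,1/k)$ such that
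\[
u_{\lb_k}>w+f-\frac1k,\qquad u_{\lb_k'}<w-M+\frac1k\qquad\text{on }\T^n.
\]
If $|x-x_*|\ge\eps_0$, then $x\notin B$ and $f(x)=0$. Therefore
\[
\limsup_{\lb\to0_+}u_\lb(x)\ge w(x),\qquad\liminf_{\lb\to0_+}u_\lb(x)\le w(x)-M.
\]
With Lemma \ref{lem:pin}, this proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Proposition \ref{prop:convex} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. If (i) fails, apply Theorem \ref{thm:2} with $M=2$ and $\eps_0=\frac14$. Then $u_\lb(x)-u_\lb(x_*)$ has no limit when $|x-x_*|\ge\frac14$. So (iii) fails.
\end{proof}

\begin{rmk}\label{rmk:main}\rm
\begin{itemize}
\item[(1)] The diffusion can be the sole cause of the divergence. Let $P(t)=t+\frac12\sin t$ and $H(x,p,u)=P(|p|^2)+u$. This Hamiltonian is analytic, and in $p$ its level sets are spheres and its only critical point is a nondegenerate minimum. For $A=0$, equation \eqref{eq:hj} is equivalent to
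\[
|d_xu|^2-P^{-1}\big(c-V(x)-\lb u\big)=0.
\]
So $u_\lb$ converges for every smooth $V$, by \cite{WYZ} or Proposition \ref{prop:convex}. But $H$ is not convex in $p$, so Theorem \ref{thm:2} applies to it.
\item[(2)] Our diffusion is anisotropic near the three hypersurfaces, and the construction uses both $n\ge2$ and functions that vanish to infinite order. We do not determine which nonconvex Hamiltonians admit selection for all isotropic diffusions $\alpha(x)I$, for all admissible pairs on the circle, or for all real analytic pairs.
\end{itemize}
\end{rmk}

\appendix

\section{Proof of Proposition \ref{prop:bern}}\label{a1}

We follow the weak Bernstein method of \cite{Bar,AT}, in the form of the first step of the Lipschitz estimate in \cite{Zh}. Absorb $V-c$ into $H$. The matrix $\sigma=A^{1/2}$ is Lipschitz by \cite[Theorem 5.2.3]{SV}. Let $u$ be a subsolution and $v$ a supersolution with $\lb|u|,\lb|v|\le R$, viewed as periodic functions on $\R^n$. Put $m_0=\max\{\max(u-v),0\}$. We claim that
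\begin{equation}\label{eq:lip}
u(x)-v(y)\le m_0+L|x-y|,\quad\forall x,y\in\R^n,
\end{equation}
where $L$ depends on $R$ and the data but not on $\lb$.

Otherwise the maximum of $u(x)-v(y)-L|x-y|$ exceeds $m_0$. It is attained at a pair with $d:=|x-y|>0$ and $u(x)>v(y)$. Let $p=L(x-y)/d$. By \cite[Theorem 3.2]{CIL} there are symmetric matrices $X,Y$ such that
\[
H(x,p,\lb u(x))\le\tr(A(x)X),\qquad H(y,p,\lb v(y))\ge\tr(A(y)Y),
\]
and $\langle X\xi,\xi\rangle-\langle Y\xi',\xi'\rangle\le2Ld^{-1}|\xi-\xi'|^2$ for all $\xi,\xi'$. For $k>0$, apply the last inequality to the columns of $\sqrt{1+kd}\,\sigma(x)$ and $\sigma(y)$. This yields
\[
(1+kd)H(x,p,\lb u(x))-H(y,p,\lb v(y))\le CL(1+k^2)d.
\]
By (H1)--(H3), the left side is at least
\[
kd\,(K^{-1}L^m-C)-C(L^m+1)d.
\]
Taking $k=K(C+1)$, we get $L^m\le C'(L+1)$. This is false for large $L$, which proves \eqref{eq:lip}.

Suppose now that $m_0>0$. At a maximum point of $u(x)-v(y)-|x-y|^2/(2\alpha)$ we have $u(x)-v(y)\ge m_0$, and \eqref{eq:lip} gives $|x-y|\le2L\alpha$. So the gradient $(x-y)/\alpha$ is bounded. By \cite[Theorem 3.2]{CIL} and (H2),
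\[
\rho_*\lb m_0\le C|x-y|+C|x-y|^2/\alpha\le C\alpha.
\]
This is impossible for small $\alpha$. Hence $u\le v$.

For $C$ large, the constants $-C/\lb$ and $C/\lb$ are a subsolution and a supersolution. Perron's method \cite{CIL} gives a unique solution $u_\lb$, and $\lb|u_\lb|\le C$. Finally, \eqref{eq:lip} with $u=v=u_\lb$ is the Lipschitz bound. \qed

\section{Proof of Lemma \ref{lem:leaves}}\label{a2}

Fix $i$. Let $C_0^{k,1/2}$ denote the functions of mean zero in $C^{k,1/2}(\T^{n-1})$. Define
\[
\cN(\gamma,\kappa,s,t):=\theta_ie^{\kappa\bar b_i}\big(t-b_1(s+\gamma,y)+\langle b'(s+\gamma,y),d_y\gamma\rangle\big).
\]
For every $k\geq0$ this is a smooth map from $C_0^{k+1,1/2}\times\R^3$ to $C^{k,1/2}(\T^{n-1})$. Equation \eqref{eq:leaf} follows from the system
\begin{equation}\label{eq:ift}
\Delta_y\gamma-\dt\Big(\cN-\int\cN\,dy\Big)=0,\qquad\int\cN\,dy=0.
\end{equation}
We regard \eqref{eq:ift} as an equation for $(\gamma,\kappa)\in C_0^{2,1/2}\times\R$, with values in $C_0^{0,1/2}\times\R$ and with parameters $(s,t,\dt)$.

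By Lemma \ref{lem:weights}, $(\gamma,\kappa)=(0,0)$ is a solution for $(s,t,\dt)=(s_i,0,0)$. The derivative with respect to $(\gamma,\kappa)$ at this point has the form
\[
(\dot\gamma,\dot\kappa)\longmapsto\Big(\Delta_y\dot\gamma,\ \ \ell(\dot\gamma)-\dot\kappa\int\theta_i\bar b_i^2\,dy\Big),
\]
where $\ell$ is a bounded linear functional. It is an isomorphism, because $\Delta_y:C_0^{2,1/2}\to C_0^{0,1/2}$ is one and $\bar b_i\not\equiv0$. The implicit function theorem gives a solution $(\gamma_i,\kappa_i)$ which depends smoothly on $(s,t,\dt)$ near $(s_i,0,0)$.

The first equation of \eqref{eq:ift} reads
\[
\gamma_i=\dt\,\Delta_y^{-1}\Big(\cN-\int\cN\,dy\Big).
\]
It shows that $\gamma_i=0$ when $\dt=0$. By the Schauder estimates and induction on $k$, it also shows that $(s,t,\dt)\mapsto\gamma_i$ is smooth with values in every $C_0^{k,1/2}$. So $\gamma_i$ is jointly smooth in $(s,t,\dt,y)$. For small $r_0$ we have $|\gamma_i|\le\frac1{16}$. In particular, \eqref{eq:leaf} involves only the values of $b$ on $\Sigma_i(\frac18)$, and it is unaffected by the modification of $w$ inside $B$. \qed

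\end{document}
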